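\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[On integral estimates and rigidity of shrinking solitons]{On integral estimates and rigidity of shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the integral curvature estimates of Munteanu and Sesum for complete gradient shrinking Ricci solitons, and of the classification of such solitons with harmonic Weyl tensor. The results follow from the Riccati inequality and from one cut-off inequality applied to three vector fields. We need neither a lower growth bound for the potential, nor polynomial volume growth, nor any earlier rigidity theorem for solitons.
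\end{abstract}

\maketitle

\section{Introduction and the results}

Throughout the paper, a gradient shrinking Ricci soliton, or shrinker, is a connected complete Riemannian manifold $(M^n,g)$ with a smooth function $f$ such that
\begin{equation*}
\Ric+\nabla^2f=\tfrac12 g .
\end{equation*}
The basic examples are the products $N^k\times\mathbb R^{n-k}$, $0\le k\le n$, where $\Ric_N=\frac12g_N$ and $f=\frac14|x|^2$. Following Petersen and Wylie \cite{PW1}, shrinkers finitely covered by these products are called rigid.

Several conditions on the Weyl tensor $W$ force rigidity. By the work of Ni and Wallach \cite{NW} and Zhang \cite{Z}, a shrinker with $W=0$ is finitely covered by $\mathbb R^n$, $\mathbb S^{n-1}\times\mathbb R$ or $\mathbb S^n$. Petersen and Wylie \cite{PW2} reached this conclusion by an elliptic argument, provided that $\int_M|\Ric|^2e^{-f}$ is finite. Munteanu and Sesum \cite{MS} then showed that it always is.

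\begin{thm}\label{A}
On every shrinker, $\int_M|\Ric|^2e^{-\lambda f}\,dv<\infty$ for all $\lambda>0$.
\end{thm}

The proof in \cite{MS}, like its quantitative version in \cite{HM}, is an integration by parts resting on three global theorems. These are Chen's bound $R\ge0$ for the scalar curvature \cite{Ch}, and the quadratic lower bound for $f$ and the Euclidean volume bound of Cao and Zhou \cite{CZ}. Our proof does without the last two. The first takes a few lines from the same lemma that proves the theorem.

The next identity is due to X. Cao \cite{Cao} for compact shrinkers. It was proved in \cite{MS} under the stated assumption on the Riemann tensor, which we need only for finiteness.

\begin{thm}\label{B}
On every shrinker,
\begin{equation*}
\int_M|\nabla\Ric|^2e^{-f}\,dv=\int_M|\Div\Rm|^2e^{-f}\,dv\quad\text{in }[0,\infty].
\end{equation*}
Both sides are finite if $\int_M|\Rm|^2e^{-\lambda f}\,dv<\infty$ for some $\lambda<1$.
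\end{thm}

We turn to the classification. For $n\ge3$ we say that the Weyl tensor is harmonic if
\begin{equation}\label{cotton}
\nabla_iR_{jk}-\nabla_jR_{ik}=\frac1{2(n-1)}\left(g_{jk}\nabla_iR-g_{ik}\nabla_jR\right).
\end{equation}
For $n\geq4$ this is equivalent to $\Div W=0$. For $n=3$, where $W$ always vanishes, it is the usual substitute, and it is the condition on which the argument of \cite{MS} relies. The following result is due to Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FG} and Munteanu and Sesum \cite{MS}.

\begin{thm}\label{C}
A shrinker with harmonic Weyl tensor is a finite quotient of $N^k\times\mathbb R^{n-k}$, where $0\le k\le n$ and $N$ is a compact Einstein manifold. If in addition $W=0$, it is a finite quotient of $\mathbb R^n$, $\mathbb S^{n-1}\times\mathbb R$ or $\mathbb S^n$.
\end{thm}

Theorem 1.3 of \cite{MS} is worded with only the last three models, without the assumption $W=0$. That wording needs correction: every rigid shrinker, for instance $\mathbb S^2\times\mathbb R^2$, has parallel Ricci tensor and so satisfies \eqref{cotton}. Theorem \ref{C} is thus the sharp statement, and it is the form in which the result is quoted in \cite{CMM, YZ}.

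The original proof has several stages. The identity of Theorem \ref{B} is obtained from the elliptic equation for $\Ric$ and divergence identities for $\Rm$. Its error terms are controlled by a formula of \cite{FG} for $R_{ijkl}f_l$ and by Theorem \ref{A} with $\lambda<1$. The identity is then fed into the rigidity theorem of \cite{FG}. Yang and Zhang \cite{YZ} absorb the error terms directly, but still use the same curvature equations, the estimates of \cite{CZ, MS} and the rigidity criterion of \cite{PW1}. A different approach, which also covers steady solitons, passes through a detailed local description of the metric as a multiply warped product \cite{L, K, BHS}.

We use instead that the variation of the Levi-Civita connection in the direction $\Ric$ has zero weighted divergence. This takes two lines to verify, and the Riemann tensor does not enter. Under \eqref{cotton} it gives $\nabla\Ric=0$ as soon as $\int_M|\Ric|^2e^{-f}<\infty$, without passing through Theorem \ref{B}. The de Rham decomposition then finishes the proof. We assume only textbook Riemannian geometry and the standard local identities \eqref{basic}. The ideas taken from earlier work are identified in Remarks \ref{credit1} and \ref{credit2}.

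Section \ref{sec-int} contains the cut-off inequality and the proof of Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in Section \ref{sec-weyl}.

\section{Weighted integral estimates for shrinking solitons}\label{sec-int}

Let $(M,g,f)$ be a shrinker. We write
\begin{equation*}
d\mu=e^{-f}dv,\qquad \Div_fY=\Div Y-\langle\nabla f,Y\rangle,\qquad \Delta_f=\Div_f\nabla .
\end{equation*}
After adding a constant to $f$ we have the standard consequences of the contracted Bianchi identity (see e.g. \cite{PW1}):
\begin{equation}\label{basic}
\nabla_iR=2R_{ij}f_j,\qquad R+|\nabla f|^2=f,\qquad \Delta_fR=R-2|\Ric|^2 .
\end{equation}
Applying $\Delta_f$ to the second of these and using $\Delta f=\frac n2-R$ gives the Bochner formula
\begin{equation}\label{bochner}
\tfrac12\Delta_f|\nabla f|^2=|\nabla^2f|^2-\tfrac12|\nabla f|^2 .
\end{equation}

Fix $p\in M$, let $r=d(p,\cdot)$, and write $dv=J\,dr\,d\xi$ in polar coordinates inside the cut locus. The Riccati inequality $(\log J)''\le-\Ric(\partial_r,\partial_r)$ says that $(\log J-f)''\le-\frac12$. Integrating twice from a small fixed geodesic sphere, we get $Je^{-f}\le Ce^{-r^2/4+Cr}$ outside that sphere, with $C$ independent of $\xi$. Hence
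\begin{equation}\label{gauss}
\int_Me^{\alpha r^2}d\mu<\infty\quad\text{for all }\alpha<\tfrac14 .
\end{equation}
In particular $\mu(M)<\infty$.

For $\rho\ge1$ we use the cut-off function $\chi=\min\{1,(2-r/\rho)_+\}$. It has compact support, equals $1$ on $B_p(\rho)$, and satisfies $|\nabla\chi|\le1/\rho$.

\begin{lem}\label{cut}
Let $Y$ be a locally Lipschitz vector field, and let $a,b,h\ge0$ be locally bounded measurable functions such that almost everywhere
\begin{equation*}
\Div_fY\ge a^2-h\quad\text{and}\quad|Y|\le ab .
\end{equation*}
Then for every compactly supported Lipschitz function $\phi$,
\begin{equation}\label{cacc}
\int_Ma^2\phi^2\,d\mu\le\int_M\left(2h\phi^2+4b^2|\nabla\phi|^2\right)d\mu .
\end{equation}
In particular, if $b\in L^2(\mu)$ then $\int_Ma^2\,d\mu\le2\int_Mh\,d\mu$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{cut}]
Integration by parts gives
\begin{equation*}
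\int_M(a^2-h)\phi^2\,d\mu\le-2\int_M\phi\langle Y,\nabla\phi\rangle\,d\mu
\le\int_M\left(\tfrac12a^2\phi^2+2b^2|\nabla\phi|^2\right)d\mu ,
\end{equation*}
which is \eqref{cacc}. For the last statement take $\phi=\chi$ and let $\rho\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We first check that $R\ge0$. Let $u=\max\{-R,0\}$ and $Y=-u\nabla R$. Then almost everywhere $|Y|=u|\nabla u|$ and, by \eqref{basic},
\begin{equation*}
\Div_fY=|\nabla u|^2+u\left(2|\Ric|^2-R\right)\ge|\nabla u|^2+\tfrac2nu^3=:a^2 .
\end{equation*}
Use \eqref{cacc} with $b=u$, $h=0$ and $\phi=\chi^3$, followed by H\"older's inequality:
\begin{equation*}
\frac2n\int_Mu^3\chi^6\,d\mu\le\frac{36}{\rho^2}\int_Mu^2\chi^4\,d\mu
\le\frac{36}{\rho^2}\left(\int_Mu^3\chi^6\,d\mu\right)^{2/3}\mu(M)^{1/3}.
\end{equation*}
Thus $\int_Mu^3\chi^6\,d\mu\le(18n)^3\rho^{-6}\mu(M)$, and letting $\rho\to\infty$ shows that $u=0$.

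It follows that $|\nabla f|^2\le f$. So $\sqrt{f+1}$ is $\frac12$-Lipschitz, and $0\le f\le\frac14(r+c)^2$ for some $c$. As $f\geq0$, we may assume $0<\lambda\le1$. Choosing $\frac{1-\lambda}4<\alpha<\frac14$ in \eqref{gauss}, we obtain
\begin{equation}\label{moment}
\int_M(1+f)^2e^{-\lambda f}\,dv=\int_M(1+f)^2e^{(1-\lambda)f}\,d\mu\le C\int_Me^{\alpha r^2}d\mu<\infty .
\end{equation}

Now let $Y=\frac12\nabla|\nabla f|^2$. By \eqref{bochner}, Lemma \ref{cut} applies with $a=|\nabla^2f|$, $b=|\nabla f|$ and $h=\frac12|\nabla f|^2$. The function $\phi=\chi e^{(1-\lambda)f/2}$ satisfies $4|\nabla\phi|^2\le(8+2f)e^{(1-\lambda)f}$, so \eqref{cacc} gives
\begin{equation*}
\int_{B_p(\rho)}|\nabla^2f|^2e^{-\lambda f}\,dv\le\int_Mf(9+2f)e^{-\lambda f}\,dv
\end{equation*}
for all $\rho\ge1$. Since $|\Ric|^2\le\frac n2+2|\nabla^2f|^2$, the theorem follows from \eqref{moment}.
\end{proof}

\begin{remark}\label{credit1}
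Lemma \ref{cut} is the classical Caccioppoli argument, as used by Yau \cite{Y}, and bounding a Hessian by the Bochner formula is equally standard. The estimate \eqref{gauss} goes back to Morgan \cite{M} and Wei and Wylie \cite{WW}. Pigola, Rimoldi and Setti \cite{PRS} deduced $R\ge0$ from weighted volume bounds, using the same differential inequality for $u$, a general a priori estimate and a maximum principle at infinity. They also record an observation of Fern\'andez-L\'opez, close to \eqref{moment}, that weighted volume comparison makes all powers of $R$ integrable. The point of \eqref{moment} is that, once $e^{-\lambda f}dv$ is compared with $d\mu$ rather than with $dv$, only the easy \emph{upper} bound for $f$ is needed.
\end{remark}

\section{Shrinking solitons with harmonic Weyl tensor}\label{sec-weyl}

Denote
\begin{equation*}
P_{ijk}=\nabla_iR_{jk}-\nabla_jR_{ik},\qquad
T_{kij}=\nabla_iR_{jk}+\nabla_jR_{ik}-\nabla_kR_{ij}.
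\end{equation*}
By the second Bianchi identity, $|P|=|\Div\Rm|$. The tensor $T$ is twice the derivative at $t=0$ of the Christoffel symbols of $g+t\,\Ric$.

\begin{prop}\label{div}
On every shrinker, $\nabla_kT_{kij}=f_kT_{kij}$. Consequently, the vector field $Y_k=T_{kij}R_{ij}$ satisfies
\begin{equation}\label{key}
\Div_fY=|\nabla\Ric|^2-|P|^2\quad\text{and}\quad|Y|\le3|\nabla\Ric|\,|\Ric| .
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{div}]
The linearization of the Ricci tensor in the direction of a symmetric tensor $s$ is given by \cite[Theorem 1.174]{B}:
\begin{equation*}
2\,\Ric'(s)_{ij}=\nabla_k\left(\nabla_is_{jk}+\nabla_js_{ik}-\nabla_ks_{ij}\right)-\nabla_i\nabla_j\operatorname{tr}s .
\end{equation*}
Scale invariance gives $\Ric'(g)=0$, and invariance under local diffeomorphisms gives $\Ric'(\mathcal L_Xg)=\mathcal L_X\Ric$. So for $s=\Ric=\frac12(g-\mathcal L_{\nabla f}g)$ the left side is $-(\mathcal L_{\nabla f}\Ric)_{ij}$. Using the first identity of \eqref{basic}, we get
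\begin{align*}
\nabla_kT_{kij}&=\nabla_i\nabla_jR-(\mathcal L_{\nabla f}\Ric)_{ij}\\
&=\nabla_i(R_{jk}f_k)+\nabla_j(R_{ik}f_k)-\left(f_k\nabla_kR_{ij}+R_{jk}f_{ik}+R_{ik}f_{jk}\right)\\
&=f_kT_{kij}.
\end{align*}
Therefore
\begin{equation*}
\Div_fY=T_{kij}\nabla_kR_{ij}=2\,\nabla_iR_{jk}\nabla_jR_{ik}-|\nabla\Ric|^2=|\nabla\Ric|^2-|P|^2 .
\end{equation*}
The bound for $|Y|$ holds because $|T|\le3|\nabla\Ric|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Since $|P|\le2|\nabla\Ric|$, both sides are infinite unless $P\in L^2(\mu)$. Suppose that $P\in L^2(\mu)$. By \eqref{key} and Theorem \ref{A}, the last statement of Lemma \ref{cut} applies with $a=|\nabla\Ric|$, $b=3|\Ric|$ and $h=|P|^2$, so $\nabla\Ric\in L^2(\mu)$. Then $|Y|$ and $\Div_fY$ are in $L^1(\mu)$, and the identity follows by letting $\rho\to\infty$ in
\begin{equation*}
\left|\int_M\chi\Div_fY\,d\mu\right|\le\frac1\rho\int_M|Y|\,d\mu .
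\end{equation*}
Finally, $P_{ijk}=(\nabla_j\nabla_i-\nabla_i\nabla_j)f_k$. For $\lambda<1$ the Ricci identity thus gives
\begin{equation*}
|P|^2e^{-f}\le|\Rm|^2fe^{-f}\le C|\Rm|^2e^{-\lambda f},
\end{equation*}
which proves the statement about finiteness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Taking squared norms in \eqref{cotton} and using $n\ge3$, we have
\begin{equation}\label{pinch}
|P|^2=\frac{|\nabla R|^2}{2(n-1)}\le\frac n{2(n-1)}|\nabla\Ric|^2\le\frac34|\nabla\Ric|^2 .
\end{equation}
By \eqref{key}, Lemma \ref{cut} applies with $a=\frac12|\nabla\Ric|$, $b=6|\Ric|$ and $h=0$. Since $b\in L^2(\mu)$ by Theorem \ref{A}, we conclude that
\begin{equation*}
\nabla\Ric=0 .
\end{equation*}

The universal cover $\widetilde M$ is also a shrinker, so its weighted volume is finite by \eqref{gauss}. That volume is $\mu(M)$ times the number of sheets, so the covering is finite.

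As $R$ is constant, \eqref{basic} gives $R_{ij}f_j=0$. Differentiating, $R_{ij}(\frac12g_{jk}-R_{jk})=0$. Thus the eigenvalues of the parallel tensor $\Ric$ lie in $\{\frac12,0\}$. By de Rham's theorem, $\widetilde M=N^k\times F$ with $\Ric_N=\frac12g_N$ and $\Ric_F=0$. The factor $N$ is compact by Myers' theorem.

The restriction of $f$ to a slice $\{y\}\times F$ has Hessian $\frac12g_F$. This forces $F$ to be Euclidean, a fact due to Tashiro \cite{T} which can be seen as follows. The restriction has a minimum point $o$, and its gradient grows at most linearly, so it generates a flow $\psi_t$ on $F$ for all $t\in\mathbb R$. This flow fixes $o$ and satisfies $\psi_t^*g_F=e^tg_F$. Hence, as $t\to-\infty$, we have $\psi_t(x)\to o$ and
\begin{equation*}
|\Rm_F|(x)=e^t|\Rm_F|(\psi_t(x))\to0 .
\end{equation*}
Being complete, flat and simply connected, $F$ is $\mathbb R^{n-k}$. This proves the first assertion.

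Suppose now that $W=0$ and $k>0$. The sectional curvature of an orthonormal pair $e,e'$ is then $A(e,e)+A(e',e')$, where $A=\frac1{n-2}\big(\Ric-\frac R{2(n-1)}g\big)$. We have $A=\sigma g$ along $N$ and $A=\tau g$ along $\mathbb R^{n-k}$, for constants $\sigma\ne\tau$. So $N$ has constant curvature, and is a round sphere. If $n-k\ge2$, the mixed planes and the Euclidean planes would give $\sigma+\tau=0=2\tau$, a contradiction. Hence $k=n-1$ or $k=n$.
\end{proof}

\begin{remark}\label{credit2}
The comparison \eqref{pinch} comes from \cite{FG}. The formula for $\Div_fY$ is the pointwise form of the identity of \cite{Cao}, and equivalent integrated versions occur in \cite{MS, YZ}. Absorbing the cut-off term into $|\nabla\Ric|^2$ is done in \cite{MS} and in \cite[Lemma 4.1]{YZ}. Linearizing $\Ric$ along the soliton vector field is a familiar way to derive the elliptic equation for $\Ric$. Proposition \ref{div} is shorter than these computations because the linearization is left in divergence form. No derivatives are commuted, so no curvature terms arise that would later have to be cancelled.
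\end{remark}

\end{document}
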